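\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\K{\mathcal K}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\I{\mathcal I}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\fM{\mathfrak M}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\TT{\mathbb T}
\def\1{\mathbf 1}
\def\e{\mathbf e}
\def\f{\mathbf f}
\def\bt{\mathbf t}
\def\bs{\mathbf s}
\def\bc{\mathbf c}
\def\lan{\langle}
\def\ran{\rangle}
\def\fake{\cL_X^{\rm fake}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}

\title[Quantum Hirzebruch--Riemann--Roch for orbifolds]
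{Quantum Hirzebruch--Riemann--Roch\\ for Orbifolds in Genus 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Givental's adelic characterization of genus $0$ permutation-equivariant quantum K-theory to every smooth proper Deligne--Mumford stack with projective coarse moduli space. The loop space now involves fractional powers of $q$, and the tests are indexed by rational numbers $b/m$. They refer to the cohomological Gromov--Witten theory of the inertia stack, moved from $0$ to $b/m$ by the action of $SL_2(\ZZ)$ on commuting pairs of automorphisms. We use the theorem to describe the theory of $BG$, for abelian $G$, in terms of Nahm sums, to show that the range of the J-function is ruled, and to characterize torus-equivariant quantum K-theory of a projective manifold without completing the character ring.
\end{abstract}

\maketitle

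\section{Adelic characterization for orbifolds}

Let $X$ be an \emph{orbifold}, by which we mean a smooth proper Deligne--Mumford stack over $\CC$ with projective coarse moduli space. The generic stabilizer may be non-trivial. The inertia stack $IX$ parameterizes points of $X$ with an automorphism $g$, and the double inertia stack $IIX$ parameterizes points with a commuting pair $(g,h)$ of automorphisms. On both, $\iota$ denotes the inversion of $g$. We write $\e(a)=e^{2\pi\sqrt{-1}a}$.

For a bundle $V$ with an automorphism of finite order, let $x$ run over the Chern roots of the eigenbundles, let $\lambda_x$ be the eigenvalues, and put
\[
\Ch V=\sum_x\lambda_xe^x,\qquad
\Td V=\prod_{\lambda_x=1}\frac{x}{1-e^{-x}}\prod_{\lambda_x\ne1}\frac1{1-\lambda_x^{-1}e^{-x}} .
\]
Let $K^0$ denote topological K-theory of orbibundles with complex coefficients. Taken with respect to $h$, the map $\Ch$ identifies $K^0(IX)$ with $H:=H^{\rm even}(IIX;\CC)$, see \cite{AR}. The space $H$ carries the non-degenerate pairing
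\[
(u,v):=\chi(IX;u\otimes\iota^*v)=\int_{IIX}u\cdot\iota^*v\cdot\Td (T_{IX}).
\]
We have $K^0(IX)=\bigoplus_{0\le\alpha<1}K_\alpha$, where $K_\alpha$ is spanned by the bundles on which $g$ acts by $\e(\alpha)$. The trivial line bundle on the sector $g=1$ is denoted by $\1$.

The ground ring $\Lambda$ is a commutative $\CC$-algebra, complete with respect to a multiplicative filtration by ideals $\Lambda=\Lambda_0\supset\Lambda_1\supset\cdots$. It has $\CC$-linear Adams operations with $\Psi^k\Lambda_n\subset\Lambda_{kn}$. It contains Novikov's monomials $Q^d\in\Lambda_{\deg d}$ of effective classes $d\in H_2(X;\QQ)$, where $\deg$ refers to an ample bundle on the coarse space, and $\Psi^kQ^d=Q^{kd}$. All spaces of polynomials, rational functions and series over $\Lambda$ are completed in this filtration. The \emph{loop space} is
\[
\K:=\bigoplus_\alpha K_\alpha\,q^\alpha\otimes\Lambda\big[q^{\pm1},(1-q^n)^{-1}\ (n>0)\big]=\K_+\oplus\K_- .
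\]
In $\K_+$ the coefficient of each $q^\alpha$ is a Laurent polynomial. In $\K_-$ it is regular at $q=0$ and vanishes at $q=\infty$.

Let $X_{0,n,d}$ be the stack of twisted stable maps $\varphi\colon C\to X$ \cite{AGV}, and let $\pi$ be the projection of its universal curve. At a marked point with stabilizer $\mu_N$, let $\rho$ be the generator which acts on the tangent line by $\e(1/N)$. Then $g=\varphi(\rho)$ defines a map $\ev$ from the marked gerbe to $IX$. The cotangent line $\ell$ of the orbicurve satisfies $\ell^N=L$, where $L$ is the cotangent line of the coarse curve. We put $\psi=c_1(L)$. For $\phi\in K_\alpha$ and $\nu\in\alpha+\ZZ$, the bundle $\ev^*\phi\otimes\ell^{N\nu}$ descends from the gerbe to $X_{0,n,d}$, and we denote it by $\phi L^\nu$. Thus every $\bt\in\K_+$ defines an input $\bt(L)$.

Correlators are now defined as in \cite{GiIX}. Given a permutation of the marked points with $l_k$ cycles of length $k$, one assigns an input to each cycle and places it at all points of the cycle. One takes the supertrace of the permutation on the cohomology of the product of the inputs with the virtual structure sheaf \cite{Lee}, and divides by $\prod k^{l_k}$. For topological bundles the topological index is meant. The result is additive in the input of each $k$-cycle, and is extended $\Psi^k$-linearly over $\Lambda$.

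Choose a basis $\phi_\mu\in K_{\alpha_\mu}$ of $H$, with dual basis $\phi^\mu$. The \emph{J-function} sends a sequence $\bt=(\bt_1,\bt_2,\dots)$ of elements of $\K_+$ vanishing modulo $\Lambda_1$ to the sequence $\f=(\f_1,\f_2,\dots)$,
\begin{equation}\label{J}
\f_r=(1-q)\1+\bt_r+\sum_{\mathbf l,d,\mu}\frac{Q^d\phi^\mu}{\prod_k l_k!}
\Big\lan\phi_\mu\frac{(qL)^{\alpha_\mu}}{1-qL},\ \bt_r,\dots;\ \bt_{2r},\dots;\ \dots\Big\ran_{0,\mathbf l+\1_1,d}.
\end{equation}
Here the first marked point $p_0$ is fixed, and the other points form $l_k$ cycles of length $k$ with the input $\bt_{kr}$. The sum lies in $\K_-$, as formula \eqref{Kaw} below shows. We denote the range of the J-function by $\cL_X$.

We will compare $\cL_X$ with cohomological cones. Let $Y$ be an orbifold with finitely many bundles $V_i$, and let $\bc_i$ be multiplicative classes, equal to $e^{\bs_i(x)}$ on a line bundle with Chern class $x$. Twist the virtual classes of $Y_{0,n,d}$ by $\prod\bc_i(R\pi_*\varphi^*V_i)$, and the pairing $\int_{IY}u\cdot\iota^*v$ by $\prod\bc_i(V_i^g)$. The \emph{twisted cone} $\cL^{tw}$ consists of the series
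\begin{equation}\label{cone}
-z+y(z)+\sum_{n,d,\mu}\frac{Q^d\phi^\mu}{n!}\Big\lan\frac{\phi_\mu}{-z-\psi},y(\psi),\dots,y(\psi)\Big\ran^{tw}_{0,n+1,d}.
\end{equation}
Here $\phi_\mu,\phi^\mu$ are dual bases of $H^{\rm even}(IY)$, and the \emph{input} $y$ is a power series in $z$ vanishing modulo $\Lambda_1$. The tangent space at this point consists of the series
\begin{equation}\label{tangent}
v(z)+\sum_{n,d,\mu}\frac{Q^d\phi^\mu}{n!}\Big\lan\frac{\phi_\mu}{-z-\psi},v(\psi),y(\psi),\dots,y(\psi)\Big\ran^{tw}_{0,n+2,d},
\end{equation}
where $v$ is any power series. We use two known facts.

\smallskip
(a) \emph{Ruling} \cite{GiF}, \cite[Section 3 and Appendix B]{CCIT}. The tangent space $T$ at a point of $\cL^{tw}$ is a $\Lambda[[z]]$-module, and the point lies in $zT$. Every element of $zT$ congruent to $-z$ modulo $\Lambda_1$ lies on $\cL^{tw}$ and has the same tangent space $T$.

(b) \emph{Quantum Riemann--Roch} \cite{Ts}; see \cite[Theorem 4.1]{CCIT} for this normalization and \cite{ToT} for several bundles. If the coefficients of the $\bs_i$ are formal variables, then $\cL^{tw}$ is obtained from the untwisted cone by multiplication by
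\begin{equation}\label{Box}
\Box=\exp\Big\{\sum_i\sum_x\sum_{n\ge0}\frac{B_n(\age g_x)}{n!}(z\partial_x)^{n-1}\bs_i(x)\Big\}.
\end{equation}
Here $x$ runs over the Chern roots of the eigenbundles of $g$ in $V_i$, and $g_x$ are the eigenvalues. Further, $\age\e(\alpha):=\alpha$ for $0\le\alpha<1$, the $B_n$ are Bernoulli polynomials, and $\partial_x^{-1}=\int_0^x$.
\smallskip

Take for $Y$ the inertia stack of $X$, and call its tautological automorphism $h$. Then $IY=IIX$, with $g$ labeling the twisted sectors. Twist by $\Td(R\pi_*\varphi^*T_X)$, taken with respect to $h$. The twisted pairing is $(\cdot,\cdot)$, and we define the \emph{fake cone} by
\[
\fake:=\frac{e^z-1}{z}\,\cL^{tw}\ \subset\ \cH:=H\otimes\Lambda((z)).
\]
By (a), its tangent spaces are those of $\cL^{tw}$. By (b), it is determined by the cohomological GW-invariants of $IX$. We write $[\,\cdot\,]_+\in\cH_+$ and $[\,\cdot\,]_-\in\cH_-$ for the power series part and the principal part, and use the same brackets for the projections to $\K_\pm$.

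The operation $\Psi^m$ acts on $H^{2l}$ of any space by $m^l$, on $z$ by $z\mapsto mz$, and on $\Lambda$ as given. For a tangent space $T$ to $\fake$, let $\Lambda\Psi^m(T)$ be the closed $\Lambda$-span of $\Psi^m(T)$. Like $T$, it is the graph of a linear map $\cH_+\to\cH_-$.

For $f\in\K$ and a reduced fraction $a=b/m$, $m>0$, let $f^{(a)}\in\cH$ be the Laurent expansion of $f$ under the substitution
\[
q^\nu\mapsto\e(a\nu)\,e^{\nu z/m}.
\]
It depends on $a$, and not only on the root of unity $\e(a)$, since $f^{(a+1)}(g,h)=f^{(a)}(g,gh)$. Complete $(b,m)$ to a matrix, and let the matrix act on $IIX$:
\[
A=\begin{pmatrix}i&j\\ b&m\end{pmatrix}\in SL_2(\ZZ),\qquad A(g,h):=(g^ih^j,\ g^bh^m).
\]
Finally, let $x$ run over the Chern roots of the common eigenbundles of $g$ and $h$ in $T_X$, with eigenvalues $g_x,h_x$. Define an invertible element of $H[[z]]$ by
\begin{equation}\label{Delta}
\Delta_A:=\exp\Big\{\sum_x\sum_{\substack{\lambda^m=h_x\\ \lambda\ne1}}\sum_{n\ge1}
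\frac{B_n(\age g_x)-B_n(\age(g_x\lambda^{-j}))}{n!}\,(z\partial_x)^{n-1}\log(1-\lambda^{-1}e^{-x})\Big\},
\end{equation}
with the principal branch of the logarithm. It acts on $\cH$ by the ordinary cup product.

\begin{theorem}\label{T1}
Let $X$ be any orbifold. A sequence $\f=(\f_1,\f_2,\dots)$ of elements of $\K$ lies in $\cL_X$ if and only if it passes the following tests for every $r\ge1$:
\begin{enumerate}
\item[(i)] $\f_r^{(0)}\in\fake$;
\item[(ii)] for every $A=\left(\begin{smallmatrix}i&j\\ b&m\end{smallmatrix}\right)\in SL_2(\ZZ)$ with $m\ge2$,
\[
\f_r^{(b/m)}\in A^*\Big(\Delta_A\cdot\Lambda\Psi^m\big(T_{\f_{rm}^{(0)}}\fake\big)\Big).
\]
\end{enumerate}
It suffices to check {\rm(ii)} for one matrix $A$ for each fraction $0<b/m<1$.
\end{theorem}

For a projective manifold we have $IIX=X$ and $A^*={\rm id}$, and Theorem \ref{T1} becomes the main theorem of Givental's paper \cite{GiX}, with $\zeta=\e(-b/m)$ and with the normalization explained in the remark below. That theorem extends the characterization of Givental and Tonita \cite{GiTo}, where $\bt_k=0$ for $k>1$. It is stated for compact K\"ahler manifolds; we rely on algebraic foundations and say nothing about non-projective targets.

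\begin{remark}
In the sense of Euler--Maclaurin asymptotics, $A^*\Delta_A$ is the ratio $A^*\Psi^m(\Pi^{(0)})/\Pi^{(b/m)}$, where $\Pi=\prod_x\prod_\nu(1-h_x^{-1}e^{-x}q^\nu)$, and $\nu>0$ runs over the solutions of $\e(-\nu)=g_x$. Up to a scalar factor, the operator printed in \cite{GiX} is this ratio with the $q$-independent factors $\nu=0$ included. Our proof produces it without them.
\end{remark}

The closest earlier work on orbifolds is the preprint \cite{ToTs} of Tonita and Tseng. It treats the case $\bt_k=0$ for $k>1$, and takes inputs and outputs in the K-theory $K_0$ of the rigidified inertia stack. Zhang and Zhou \cite{ZZ} study permutation-equivariant invariants with the same inputs. These J-functions are obtained from \eqref{J} by keeping only integer powers of $q$, so Theorem \ref{T1} determines them. The characterization stated in \cite{ToTs} is different from ours: it uses the cohomological cone of $X$ itself, with no counterpart of $h$ or of $A$. It comes with the assertion that the theory based on $K_0$ satisfies the WDVV equation. We will see in Section \ref{S2} that this fails for $X=B\ZZ_2$, so the fractional powers of $q$ are needed.

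Several ingredients have appeared elsewhere. The space $K^0(IX)$ underlies the full orbifold K-theory of \cite{JKK}, and we understand that Zhang and Zhou have announced a quantum deformation of that ring. The space $\K_+$ is the polynomial form of orbifold Tate K-theory \cite{Ga}, known as quasi-elliptic cohomology \cite{Hu}, and the stacks $X_m$ of Section \ref{S5} occur in \cite{Ga} as well. For $X=BG$ the role of $SL_2(\ZZ)$ resembles its role for Frobenius--Schur indicators \cite{NS}. The method of the proof, which is to decompose a curve with a symmetry into a stem and branches, is that of \cite{GiTo}.

Sections \ref{S2}--\ref{S4} contain applications. Theorem \ref{T1} is proved in Section \ref{S5}.

\section{Example: $X=BG$}\label{S2}

For a finite group $G$, the space $H$ consists of class functions of commuting pairs, and $\Delta_A=1$. The inertia stack of $BG$ is the union of the classifying stacks of the centralizers $Z(h)$. By \cite{JK}, its genus $0$ theory is that of a finite set of points, and its quantum product $*$ is convolution in $g\in Z(h)$ with $h$ fixed. Hence $\fake$ consists of the elements congruent to $(1-e^z)\1$ modulo $\Lambda_1$ of the spaces
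\begin{equation}\label{BGcone}
z\,e^{-\tau/z}*\cH_+,\qquad \tau\in H\otimes\Lambda_1,
\end{equation}
and its tangent spaces are $e^{-\tau/z}*\cH_+$. This makes the tests explicit for every $G$. We now solve them for abelian $G$.

In this case $H$ has the basis $[g_0,\chi]:=\delta_{g,g_0}\chi(h)$, where $(g_0,\chi)\in G\times\widehat G$, and $(H,*)$ is the group algebra of $G\times\widehat G$. Choose a lattice $M$, an epimorphism $n\mapsto[n]=[g_n,\chi_n]$ of $M$ onto $G\times\widehat G$, and a quadratic form $F\colon M\to\QQ$ such that
\[
\e(F(n))=\chi_n(g_n).
\]
For $G=\ZZ_N$ one can take $M=\ZZ^2$ and $F=n_1n_2/N$, and in general a direct sum of such data. Let $\Lambda[M]$ be the group algebra, with basis $w^n$ and $\Psi^kw^n=w^{kn}$. Define a map $\Theta$ with values in $\K$, linear over $\Lambda$ and over rational functions of $q$, by
\[
\Theta(w^n):=q^{F(n)}[n].
\]

\begin{theorem}\label{T2}
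For abelian $G$, the range $\cL_{BG}$ consists of the sequences
\[
\f_r=\Theta\Big((1-q)\,u_r\,\exp\sum_{k>0}\frac{\Psi^k(\tau_{kr})}{k(1-q^k)}\Big),\qquad r=1,2,\dots,
\]
where $\tau_r\in\Lambda_1[M]$ and $u_r\in1+\Lambda_1[M][q^{\pm1}]$ are arbitrary.
\end{theorem}

For instance, take $u_r=1$ and $\tau_r=\sum y_iw^{n_i}$, where $\Psi^ky_i=y_i^k$. Then every $\f_r/(1-q)$ is the Nahm sum
\[
\sum_{l_i\ge0}q^{F(\sum l_in_i)}\prod_i\frac{y_i^{l_i}}{(1-q)(1-q^2)\cdots(1-q^{l_i})}\ \Big[\sum l_in_i\Big].
\]
The behavior of such series at roots of unity is studied in \cite{GZ}, and for integral forms in \cite[Section 6]{KS}.

\begin{proof}
Put $\cO=\Lambda[M][[z]]$ and $U_r=\sum_k\Psi^k(\tau_{kr})/k^2$. At $a=b/m$ only the terms of the exponent with $m\mid k$ have poles. So the argument of $\Theta$ expands into an element of $e^{-\Psi^m(U_{rm})/mz}\cO$, with an extra factor $z$ if $a=0$. The map $\Theta$ becomes $\theta_a\circ e^{zF(\partial)/m}$, where $\partial w^n=nw^n$ and $\theta_a(w^n)=\e(aF(n))[n]$.

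Let $U_r(t)$ solve the equation $\dot U=-F(\partial U)$ with $U_r(0)=U_r$. It is polynomial in $t$ modulo each term of the filtration. Then $S=\Psi^m(U_{rm}(t))/m$ satisfies $\dot S=-F(\partial S)/m$. For $v_0\in\cO$, the series
\[
v(t)=e^{S(t)/z}\,e^{tzF(\partial)/m}\big(e^{-S(0)/z}v_0\big)
\quad\text{satisfies}\quad
\dot v=\Big(\frac{\dot S}z+\frac zmF\Big(\partial-\frac{\partial S}z\Big)\Big)v .
\]
The terms with $1/z$ in the last operator cancel. Hence the principal part of $v(t)$, which is polynomial in $t$ in the same sense, has zero Taylor series and vanishes. Taking $t=1$, we get
\begin{equation}\label{BG1}
\f_r^{(a)}\in\theta_a\big(e^{-\Psi^m(U_{rm}(1))/mz}\cO\big).
\end{equation}
The map $\theta_0$ is a ring homomorphism. So $\f_r^{(0)}$ lies in the space \eqref{BGcone} with $\tau=\tau'_r:=\theta_0(U_r(1))$, and (i) holds.

For (ii) we claim that
\begin{equation}\label{BG2}
(A^*)^{-1}\theta_a(w^{mn}v)=[n]*(A^*)^{-1}\theta_a(v).
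\end{equation}
Indeed, the operator $A^*\circ([n]*)\circ(A^*)^{-1}$ sends a function $\phi(g,h)$ to $\chi_n(g^bh^m)\,\phi(gg_n^{-m},hg_n^b)$. It therefore sends $[n']$ to
\[
\chi_n(g_n)^{bm}\big(\chi_n(g_{n'})\chi_{n'}(g_n)\big)^b\,[mn+n']=\e\big(aF(mn+n')-aF(n')\big)\,[mn+n'],
\]
which is \eqref{BG2} for $v=w^{n'}$. By \eqref{BG1} and \eqref{BG2}, the series $(A^*)^{-1}\f_r^{(a)}$ lies in $e^{-\Psi^m(\tau'_{rm})/mz}*\cH_+$. This is (ii).

It remains to show that every input $\bt$ occurs. If the $\tau_r$ and $u_r$ are changed by terms $\delta\tau_r,\delta u_r$ with coefficients in $\Lambda_l$, then $\f_r$ changes by $\Theta(\delta\tau_r+(1-q)\delta u_r)$ modulo $\Lambda_{l+1}$. These expressions give all elements of $\K_+$ with coefficients in $\Lambda_l$. Successive approximation completes the proof.
\end{proof}

\begin{remark}
Let $G=\{\pm1\}$. The space $K_0$ has the orthonormal basis $\1$, $\xi=[1,{\rm sgn}]$, $\eta=[-1,{\rm triv}]$. The components of $X_{0,3,0}$ are copies of $BG$. So a three-point correlator of basis elements equals $1$ if their product in $G\times\widehat G$ is trivial, and $0$ otherwise. In the product on $K_0$ defined by these correlators, $\xi\xi=\1$ and $\xi\eta=0$. Thus $(\xi\xi)\eta\ne\xi(\xi\eta)$, and the WDVV equation fails. The missing element $[-1,{\rm sgn}]$ lies in $K_{1/2}$.
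\end{remark}

\section{Ruling spaces}\label{S3}

In the loop space $\K$ the geometry familiar from the manifold case is restored. Given $\f\in\cL_X$, put $T_r=T_{\f_r^{(0)}}\fake$. Let $\cR_r$ be the set of $v\in\K$ such that
\[
v^{(0)}\in T_r,\qquad v^{(b/m)}\in A^*\big(\Delta_A\cdot\Lambda\Psi^m(T_{rm})\big)\quad\text{for all $A$ with $m\ge2$}.
\]
By (a), it is a $\Lambda[q^{\pm1}]$-module.

\begin{corollary}
We have $\f_r\in(1-q)\cR_r$. Every sequence $\f'$ with $\f'_r\in(1-q)\cR_r$ and $\f_r'\equiv(1-q)\1$ modulo $\Lambda_1$ lies in $\cL_X$ and has the same modules $\cR_r$. For fixed $\bt_2,\bt_3,\dots$, the range of the map $\bt_1\mapsto\f_1$ has the tangent space $\cR_1$ at $\f_1$, and is therefore an overruled cone.
\end{corollary}

\begin{proof}
The expansion of $1-q$ at $b/m$ is invertible in $\CC[[z]]$ if $m\ge2$, and at $0$ it is $z$ times an invertible series. So the first two statements follow from (a) and Theorem \ref{T1}. For the third, apply Theorem \ref{T1} to $(\f_1+\varepsilon v,\f_2,\f_3,\dots)$ over the ring $\Lambda[\varepsilon]/(\varepsilon^2)$, with $\Psi^k\varepsilon=0$ for $k>1$. The tests say exactly that $v\in\cR_1$.
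\end{proof}

\section{Torus actions}\label{S4}

Theorem \ref{T1} also gives new information on manifolds. Let a torus $\TT$ act on a projective manifold $X$. The equivariant version of the adelic formula in \cite{GiIX} uses the completion of the character ring $R(\TT)$ at the identity. We can now do without the completion.

Define the range $\cL_X^\TT$ by \eqref{J}, using $K^0_\TT(X)$ and equivariant push-forwards. By fixed point localization, the components of its points lie in the space $\K_\TT$ of $K^0_\TT(X)\otimes\Lambda$-valued rational functions whose denominators are products of $q$ and of factors $1-\chi q^n$. Here $n>0$, and $\chi$ is a character of $\TT$. For a finite subgroup $\Gamma\subset\TT$ there is the restriction
\[
K^0_\TT(X)\to K^0_\Gamma(X)\subset K^0(I[X/\Gamma])
\]
to the sector $g=1$. After restriction, $1-\chi q^n$ divides $1-q^{n|\Gamma|}$. So we obtain a map $f\mapsto f|_\Gamma$ from $\K_\TT$ to the loop space of $[X/\Gamma]$, and it commutes with $[\,\cdot\,]_\pm$. We assume here that $\Lambda$ is a ring of series in Novikov's variables. When passing to $[X/\Gamma]$, we adjoin the monomials of its effective classes in $H_2(X/\Gamma;\QQ)=H_2(X;\QQ)$.

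\begin{theorem}\label{T3}
A sequence $\f$ of elements of $\K_\TT$ lies in $\cL^\TT_X$ if and only if, for every finite cyclic subgroup $\Gamma\subset\TT$, the sequence $\f|_\Gamma$ passes the tests {\rm(i)} and {\rm(ii)} for the orbifold $[X/\Gamma]$.
\end{theorem}

\begin{proof}
Consider a genus $0$ twisted stable map to $[X/\Gamma]$ whose marked points other than $p_0$ are untwisted. Its $\Gamma$-torsor is trivial, so $p_0$ and the nodes are untwisted too. Such maps form the stack $[X_{0,n,d}/\Gamma]$. Hence the J-function of $[X/\Gamma]$ at $\bt|_\Gamma$ is the restriction of the equivariant J-function of $X$ at $\bt$. By Theorem \ref{T1}, the tests are necessary.

The restrictions to all $\Gamma$ are jointly injective. Indeed, $K^0_\TT(X)$ embeds into $K^0(X^\TT)\otimes R(\TT)$ \cite{HL}, and elements of finite order are Zariski dense in $\TT$. Suppose that $\f$ passes all the tests. Then $\bt_r:=[\f_r]_+-(1-q)\1$ vanishes modulo $\Lambda_1$. By Theorem \ref{T1}, $\f$ has the same restrictions as the value of the equivariant J-function at $\bt$. So the two coincide.
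\end{proof}

\section{Derivation of Theorem \ref{T1}}\label{S5}

In parts {\bf B}--{\bf G} we show that a point $\f\in\cL_X$ passes the tests. It is enough to do so for $r=1$ and all inputs, because $(\f_r,\f_{2r},\dots)$ is the value of the J-function at $(\bt_r,\bt_{2r},\dots)$. The converse is proved in part {\bf H}.

\medskip
{\bf A.} We begin with two lemmas on cohomological cones. Each twisted correlator is a polynomial in the $e^{\pm\bs_i(0)}$ and in the other coefficients of the $\bs_i$. Suppose that an identity is, coefficient by coefficient and modulo each $\Lambda_n$, polynomial in these quantities and in roots of the $e^{\bs_i(0)}$. If it holds for formal $\bs_i$, then it holds for all numerical values. We refer to this as \emph{specialization}.

Let $\omega$ be the relative dualizing sheaf of the universal curve, with poles allowed at the marked points, and put $\kappa=c_1(\omega)$.

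\begin{lemma}\label{L1}
Let $u\in\CC[[z]]$. In \eqref{cone}, insert the class $\exp\pi_*(\kappa\,u(\kappa))$ into the correlators, and replace the first term $-z$ by $-ze^{-u(z)}$. The resulting set is $e^{-u}\cL^{tw}$, and it has the same tangent spaces as $\cL^{tw}$ at corresponding points.
\end{lemma}

\begin{proof}
On $Y_{0,n+1,d}$ we have $\pi_*\kappa=n-1$. So the constant term of $u$ is absorbed by multiplying $y$ and the whole series by $e^{u(0)}$. Assume now that $u(0)=0$, and treat the coefficients of $u$ as formal variables. The standard formula for kappa classes (see \cite{KK,ToT}) says that inserting $\exp\pi_*(\kappa u(\kappa))$ amounts to adding any number of untwisted marked points with the input $\psi(1-e^{-u(\psi)})$. The terms that would correspond to unstable $(n,d)$ vanish for dimensional reasons, because this input is divisible by $\psi^2$. So the new set is $\cL^{tw}$, which equals $e^{-u}\cL^{tw}$ by (a). The two inclusions between the new set and $e^{-u}\cL^{tw}$ are polynomial identities in the coefficients of $u$, so they specialize. The statement on tangent spaces follows from (a).
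\end{proof}

The next lemma is a simple form of the known behavior of GW-invariants of gerbes, cf.\ \cite{TaTs}.

\begin{lemma}\label{L2}
Let $s$ be an automorphism of the identity functor of $Y$. Let it act on $IY$ by $g\mapsto gs$. Then every tangent space to the untwisted cone of $Y$ is $s$-invariant.
\end{lemma}

\begin{proof}
The bases $s_*\phi^\mu$ and $s_*^{-1}\phi_\mu$ are dual. By \eqref{tangent}, it suffices to show that a correlator does not change when $s_*$ is applied to one insertion and $s_*^{-1}$ to another.

Let $N$ be divisible by the orders of all stabilizers of $Y$. Consider genus $0$ twisted curves whose marked points and nodes all have order $N$, equipped with a $\ZZ_N$-torsor with monodromies $1,-1,0,\dots,0$ at the marked points. On each curve such a torsor exists and is unique up to isomorphism. Let $\widetilde Y_{0,n,d}$ be the stack of maps from such curves to $Y$, not necessarily representable, whose coarse maps are stable. Passing to the relative coarse space gives a morphism $\widetilde Y_{0,n,d}\to Y_{0,n,d}$. It consists in extracting roots of the smoothing parameters of the nodes \cite{Ol} and passing to a $\ZZ_N$-gerbe. It is thus proper and flat of degree $1/N$, and it identifies the relative obstruction theories $R\pi_*\varphi^*T_Y$. So the correlators can be computed on $\widetilde Y_{0,n,d}$, with the factor $N$.

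Now $s$ defines an action of $B\ZZ_N$ on $Y$. Hence the torsor on a curve $C$ defines an automorphism of $Y\times C$ over $C$. Composition with it is an automorphism of $\widetilde Y_{0,n,d}$. It preserves the obstruction theory, the coarse map and the classes $\psi$, and it multiplies the first two monodromies by $s$ and $s^{-1}$.
\end{proof}

{\bf B.} Let $\I$ be the inertia stack of $\bigsqcup_{n,d}[X_{0,1+n,d}/S_n]$. Its points are triples $(C,\varphi,\sigma)$, where $\sigma$ is an automorphism of the stable map that fixes $p_0$ and may permute the other marked points. It includes a 2-isomorphism between $\varphi$ and $\varphi\circ\sigma$, so it can be non-trivial while acting trivially on $C$.

Let $\fM$ be the stack of twisted curves, and $\fM^\sigma$ the smooth stack of twisted curves with an automorphism of finite order. The virtual tangent bundle is $T^{\rm vir}=R\pi_*\varphi^*T_X+T_\fM$. The virtual class $[\I]$ is defined by the invariant part of the obstruction theory, that is, by $(R\pi_*\varphi^*T_X)^\sigma$ relative to $\fM^\sigma$.

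The virtual Kawasaki formula \cite{ToK} states that
\[
\chi(\mathcal M;\cO^{\rm vir}\otimes V)=\int_{[I\mathcal M]}\Ch V\cdot\Td T^{\rm vir}.
\]
It holds for a proper Deligne--Mumford stack $\mathcal M$ which embeds in a smooth proper one, and whose obstruction theory has a global resolution. Our moduli spaces meet these conditions. Namely, $X$ is a quotient stack \cite[Theorem 4.4]{Kr}, hence so is $X_{0,n,d}$ \cite{AGOT}, and a quotient stack with projective coarse space has the resolution property and such an embedding \cite[Section 5]{Kr}. The same is true of quotients of $X_{0,n,d}$ by groups of permutations, so the formula also computes supertraces \cite[Section 2]{GiIX}. The weights $1/\prod k^{l_k}l_k!$ in \eqref{J} turn the sum over cycle types into the average over $S_n$, and hence into an integral over $\I$.

Let $p$ be a marked point of order $N$ fixed by $\sigma$. There are $N$ lifts $\tilde\sigma$ of $\sigma$ to the uniformizing chart at $p$. Each of them acts on $\varphi(p)$ by an automorphism $h$ commuting with $g$. Suppose that $\sigma$ acts on $L$ by $\e(a)$, where $a=b/m$. Then exactly one lift acts on $\ell$ by $\e(a/N)$. Let $\ev_a=(g,h)$ be the resulting map to $IIX$. It is defined on the marked gerbe, which has the same cohomology as its base. By construction,
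\begin{equation}\label{input}
\Ch\bt(L)=\ev_a^*\,\bt^{(a)}(m\psi).
\end{equation}
An orbit of $k$ marked points contributes $\Psi^k\Ch\bt_k(L)$, where $\Ch$ is taken at one point of the orbit with respect to $\sigma^k$. Let $W$ be the product of $Q^d$ and of these contributions over all orbits other than $p_0$.

Let $\I_c\subset\I$ be the part where $\sigma$ acts on $L$ at $p_0$ by $\e(-c)$. If $\beta\in H$ is supported on sectors where $g$ has order $N$, then
\begin{equation}\label{Kaw}
([\f_1]_-,\beta)=\frac1N\sum_{c\in\QQ/N\ZZ}\int_{[\I_c]}
\frac{\ev_{-c}^*\beta\cdot W\cdot\Td T^{\rm vir}}{1-q^{1/N}\e(-c/N)\,e^{\psi/N}} ,
\end{equation}
where $\ev$ and $\psi$ refer to $p_0$. To see this, take $\beta\in K_\alpha$ and expand the fraction in powers $q^\nu$. Replacing $c$ by $c+1$ does not change $\I_c$, and it multiplies $\ev_{-c}^*\beta$ by $\e(\alpha)$. So the averaging retains exactly the terms with $\nu\in\alpha+\ZZ$. By \eqref{input}, they add up to $\Ch\big(\beta\,(qL)^\alpha/(1-qL)\big)$.

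The principal part of \eqref{Kaw} at $a=b/m$ comes from the single term $c=a$. It is
\begin{equation}\label{polar}
([\f_1^{(a)}]_-,\beta)=m\int_{[\I_a]}\frac{\ev_{-a}^*\beta}{-z-m\psi}\,W\,\Td T^{\rm vir}.
\end{equation}

{\bf C.} We next separate the contributions of nodes to $\Td T^{\rm vir}$. Suppose that $\sigma^k$ acts on $V$, and let ${\rm Ind}_kV=V\oplus\sigma V\oplus\dots\oplus\sigma^{k-1}V$. Since $\prod_{\lambda^k=\xi}(1-\lambda^{-1}e^{-x})=1-\xi^{-1}e^{-kx}$, we have
\begin{equation}\label{Ind}
\Td({\rm Ind}_kV)=k^{-\rk V^{\rm inv}}\,\Psi^k(\Td V),
\end{equation}
where $V^{\rm inv}$ is the invariant part of $V$.

The curve $C$ is a tree rooted at $p_0$, so no power of $\sigma$ interchanges the two sides of a node. Let $p$ be a node of order $N$ whose orbit has length $k=k(p)$. Its smoothing line $\cN=(\ell\otimes\ell')^{-1}$ has the Chern class $D=-(\psi+\psi')/N$. Let $\eta$ be the eigenvalue of $\sigma^k$ on $\cN$. Call $p$ \emph{smoothable} if $\eta=1$, and put
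\[
\epsilon_p=\frac1{1-\eta^{-1}e^{-D}}\quad(\eta\neq1),\qquad\quad
\epsilon_p=\frac1{1-e^{-D}}-\frac1D\quad(\eta=1).
\]
Note that $\eta$ refers to the twisted curve. It can differ from $1$ even when $\sigma$ is trivial on the coarse curve.

Let $\I^{\rm cut}$ parameterize points of $\I$ together with a $\sigma$-invariant set $S$ of nodes which contains all the non-smoothable ones. Its virtual class is defined by the same relative obstruction theory. Cutting $C$ at $S$ divides it into \emph{pieces}, which are stable maps. Put
\[
T^{\log}:=R\pi_*(\varphi^*T_X-\omega^{-1}),\qquad T^{\rm cut}:=\sum_{\rm pieces}T^{\log}-\sum_{p\in S}T_{IX}.
\]
The rank of the invariant part of $T^{\rm cut}$ is the virtual dimension of $\I^{\rm cut}$.

\begin{lemma}\label{L3}
The class $\Td T^{\rm vir}\cap[\I]$ is the push-forward of
\[
\Td T^{\rm cut}\cdot\prod_{p\in S/\sigma}\Psi^{k(p)}(\epsilon_p)\ \cap[\I^{\rm cut}].
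\]
\end{lemma}

\begin{proof}
Singular curves form a normal crossing divisor in $\fM$, and the logarithmic tangent complex of $\fM$ has the class $-R\pi_*\omega^{-1}$, see \cite{Ol}. So $T^{\rm vir}-T^{\log}$ is the push-forward of $\cN$ from the normalization of this divisor. We restrict it to $\fM^\sigma$.

A non-smoothable node persists on $\fM^\sigma$. Its orbit contributes ${\rm Ind}_k(\cN-\cO)$, whose class $\Td$ is $k\Psi^k(\epsilon_p)$ by \eqref{Ind}.

Orbits of smoothable nodes define the local components of a normal crossing divisor in $\fM^\sigma$. If $\delta$ is its normalization map, they contribute $\delta_*{\rm Ind}_k\cN$. The eigenbundles of ${\rm Ind}_k\cN$ are $k$ lines with the Chern class $D$, which is also the normal class of $\delta$. The push-forward of each of them has the Chern character $\delta_*((e^D-1)/D)$. With $\td(x)=x/(1-e^{-x})$, this gives
\[
\Td(\delta_*{\rm Ind}_k\cN)=\exp\delta_*\frac{\log\td(kD)}D=\sum_{S'}\delta^{S'}_*\prod_{p\in S'}\frac{\td(kD)-1}{D}.
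\]
Here $S'$ runs over the sets of orbits of smoothable nodes, and $\delta^{S'}$ is the normalization map of the corresponding stratum. The second equality is the self-intersection formula; for simple normal crossings it is just the expansion of $\prod_p\td(kD)$. Each factor on the right is again $k\Psi^k(\epsilon_p)$.

Finally, the normalization sequence gives $T^{\log}=T^{\rm cut}+\sum_{p\in S/\sigma}{\rm Ind}_k\cO$ on $\I^{\rm cut}$. Since $\Td({\rm Ind}_k\cO)=1/k$, the factors $k$ cancel. The lemma follows because virtual pull-back commutes with proper push-forward.
\end{proof}

{\bf D.} Call the piece containing $p_0$ the \emph{stem}, and the connected components of the rest of the curve the \emph{branches}. The stems arising from $\I_a$ form the open and closed substack $\cS_a\subset\I_a$ where all nodes are smoothable. We apply Lemma \ref{L3} to \eqref{polar}, and sum over all branches that can be attached to a given orbit of marked points of the stem. Let $p$ be a point of the orbit, of order $N$. Let $k$ be the length of the orbit, and let $\sigma^k$ act on $L$ at $p$ by $\e(a')$, where $a'=b'/m'$.

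Suppose first that $k=1$. A branch is then a point of $\I^{\rm cut}$, with the node as its first marked point. The lift of $\sigma$ used in $\ev_{a'}$ determines a lift on the other side of the node. This lift acts on the cotangent line of the branch by $\e(-c/N)$, where $c\in\QQ/N\ZZ$ is arbitrary. The gluing condition is $\ev_{a'}=\iota\circ\ev_{-c}$.

By \cite[Section 5]{AGV}, the nodal gerbe over the stack of glued maps is the fiber product over $IX$ of the two marked gerbes. Inertia stacks commute with fiber products, so here it is the fiber product over $IIX$. Its virtual class is the Gysin pull-back along the diagonal of $IIX$. This follows as in \cite{AGV} from the invariant part of the normalization sequence for $R\pi_*\varphi^*T_X$. Each of the three gerbes has degree $1/N$. So an integral over the glued stack is $1/N$ times the integral, over the product of the two stacks, against the class of the diagonal. This class, divided by $\Td T_{IX}$, is $\sum\phi^\mu\otimes\phi_\mu$ up to products of odd classes, and those integrate to zero over the branch.

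At the node we have $\eta^{-1}e^{-D}=\e((a'-c)/N)\,e^{(\psi_p+\psi)/N}$. Thus $1/(1-\eta^{-1}e^{-D})$ is the fraction in \eqref{Kaw}, expanded at $a'$, with $z=m'\psi_p$. If $c\ne a'$, this expansion has no pole in $z$. If $c=a'$, its principal part is $1/D$, expanded in powers of the nilpotent class $\psi$. In both cases $\epsilon_p$ is its power series part. Now apply Lemma \ref{L3} to the branch in the opposite direction, and compare with \eqref{Kaw}. The sum over all branches inserts at $p$ the class
\[
\ev_{a'}^*\big[([\f_1]_-)^{(a')}\big]_+(m'\psi_p).
\]

For general $k$, the $k$ branches are identified by $\sigma$. They amount to one branch with the automorphism $\sigma^k$, whose cycles of length $l$ carry the inputs $\bt_{kl}$. By \eqref{Ind}, its integrand is $k^{-e}\Psi^k$ of the integrand considered above. Here $e$ is the virtual dimension of the stack of branches minus the dimension of the relevant component of $IIX$. On the other hand, $\ev_*\Psi^k=k^e\,\Psi^k\ev_*$. So the insertion is obtained from the previous one by replacing $\f_1$ with $\f_k$ and applying $\Psi^k$.

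The point $p$ may also be a marked point of $C$, which adds the input $\bt_k$. Put
\[
y_k^{(a)}:=\big[(\f_k-(1-q)\1)^{(a)}\big]_+\in\cH_+ .
\]
We have proved that
\begin{equation}\label{stem}
([\f_1^{(a)}]_-,\beta)=m\int_{[\cS_a]}\frac{\ev_{-a}^*\beta}{-z-m\psi}\ Q^d\,\Td T^{\log}\prod_{p}\Psi^{k}\Big(\ev_{a'}^*\,y_{k}^{(a')}(m'\psi_p)\Big),
\end{equation}
where $p$ runs over representatives of the orbits of marked points other than $p_0$.

\medskip
{\bf E.} Stems will be interpreted as stable maps to an auxiliary orbifold $X_m$. It is the part of the inertia stack of $[X^m/\ZZ_m]$ lying over the generator $1\in\ZZ_m$. An object of $X_m$ consists of a $\ZZ_m$-torsor $P$, a map $P\to X$, and an automorphism $s$ of this pair which translates $P$ by $1$. Thus $X_1=IX$, and $s$ is an automorphism of the identity functor of $X_m$. The universal torsor is a $\ZZ_m$-cover $X_1\to X_m$, with $h=s^m$. If $X=[U/G]$ locally, then $X_m$ is the union over conjugacy classes of $h$ of the stacks
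\[
[U^h/G_h],\qquad G_h=\lan Z(h),s\mid s\text{ central},\ s^m=h\ran,
\]
where $s$ acts trivially on $U^h$.

The image in $\ZZ_m$ of an element of $G_h$ will be called its \emph{charge}. Define $\gamma_n\colon IIX\to IX_m$ by sending $(g,h)$ to $gs^n\in G_h$. This map is \'etale of degree $m$ onto the sectors of charge $n$, and it is an isomorphism of coarse spaces. So $\gamma_n^*$ identifies their even cohomology with $H$. For charge $0$ we use $\gamma_0^*$ tacitly.

Let $E$ and $R$ be the push-forwards of $T_X$ and of $\cO$ along $X_1\to X_m$. The automorphism $s$ acts on both, and the invariant part of $E$ is $T_{X_m}$. Over $IIX$, the bundle $\gamma_n^*E$ has one line for each Chern root $x$ of $T_X$ and each $\lambda$ with $\lambda^m=h_x$. On this line
\begin{equation}\label{eigen}
s\ \text{ acts by }\ \lambda,\qquad gs^n\ \text{ acts by }\ g_x\lambda^n.
\end{equation}
Define the \emph{level $m$ theory} as the GW-theory of $X_m$ twisted by
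\begin{equation}\label{levelm}
\Td R\pi_*(\varphi^*E-\omega^{-1}\otimes\varphi^*R).
\end{equation}
Here $\Td$ is taken with respect to $s$, and a map whose image in the coarse space of $X$ has degree $d$ gets the weight $Q^{md}$.

The eigenbundles $R_\lambda$, $\lambda^m=1$, are line bundles of finite order. The sheaf $\omega$ is trivial at marked points and nodes, so these loci do not contribute to the Grothendieck--Riemann--Roch formula for $(1-\omega^{-1})\otimes\varphi^*R_\lambda$. It gives
\[
\ch R\pi_*\big((1-\omega^{-1})\otimes\varphi^*R_\lambda\big)=\pi_*\Big((1-e^{-\kappa})\frac{\kappa}{e^\kappa-1}\Big)=\pi_*(\kappa e^{-\kappa}).
\]
Hence \eqref{levelm} equals $\Td R\pi_*\varphi^*(E-R)\cdot\exp\pi_*(\kappa u(\kappa))$, where $e^{-u(z)}=(e^{mz}-1)/z$. Let $(\cdot,\cdot)_m$ and $\cL^{tw}_m$ be the pairing and the cone of $X_m$ twisted by $\Td$ of $E-R$. By Lemma \ref{L1}, the series \eqref{cone} formed with the level $m$ correlators and with the first term $1-e^{mz}$ fill the set
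\[
\cL_m:=\frac{e^{mz}-1}z\,\cL_m^{tw},
\]
which has the same tangent spaces as $\cL_m^{tw}$. In particular, $\cL_1=\fake$.

\medskip
{\bf F.} Correlators vanish unless the charges of the insertions add up to $0$. So the tangent space to $\cL_m$ at an input of charge $0$ is the direct sum of its parts of different charges.

\begin{lemma}\label{L4}
Let $T$ be the tangent space to $\cL_1$ at the input $y$. Let $T^{[n]}$ be the part of charge $n$ of the tangent space to $\cL_m$ at the input $\Psi^my$. Then
\[
\gamma_{-j}^*T^{[-j]}=\Delta_A\cdot\Lambda\Psi^m(T).
\]
\end{lemma}

\begin{proof}
Consider a genus $0$ map to $X_m$ whose marked points have charge $0$. Its $\ZZ_m$-torsor is trivial. So the moduli space of maps to $X_1$ is an \'etale $m$-fold cover of the space of such maps. On this cover the class \eqref{levelm} becomes $\Td({\rm Ind}_mT^{\log})$, and the invariant part of $T^{\log}$ has the rank equal to the virtual dimension. By \eqref{Ind},
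\[
\lan\Psi^mv_1,\dots,\Psi^mv_n\ran^{{\rm level}\ m}_{0,n,d}=\frac1m\,\Psi^m\lan v_1,\dots,v_n\ran^{{\rm level}\ 1}_{0,n,d}.
\]
In the same way $(\Psi^mu,\Psi^mv)_m=\Psi^m(u,v)$, the factor $1/m$ being canceled here by $\Td(-R)=m$. Moreover, $1/(-z-\psi)=m\Psi^m\big(1/(-z-\psi)\big)$. Substituting these formulas into \eqref{tangent}, we find
\[
T^{[0]}=\Lambda\Psi^m(T).
\]

Now replace the multiplicative classes attached to the eigenbundles of $s$ in $E$ and $R$ by formal ones. By (b), a tangent space to the twisted cone at a point of charge $0$ is $\Box$ times a tangent space to the untwisted cone at a point of charge $0$. By Lemma \ref{L2}, the latter is $s$-invariant. Since $\gamma_{-j}=s^{-j}\gamma_0$, it follows that
\[
\gamma_{-j}^*T^{[-j]}=\frac{\gamma_{-j}^*\Box}{\gamma_0^*\Box}\ \gamma_0^*T^{[0]}.
\]
The terms $n=0$ of \eqref{Box} cancel in this ratio. The ratio is therefore a power series in $z$ whose coefficients are polynomial in the sense of part {\bf A}, and the identity specializes to the actual classes. By \eqref{eigen}, the eigenbundles with $\lambda=1$ cancel completely. The other eigenbundles of $E$ have $\bs(x)=-\log(1-\lambda^{-1}e^{-x})$, and they give exactly \eqref{Delta}. The bundle $R$ gives an invertible scalar series, which preserves $T^{[0]}$ by (a).
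\end{proof}

We also need the pairing between the charges $-j$ and $j$. For $v\in H$, define classes $\hat v$ of charge $-j$ and $\check v$ of charge $j$ by
\[
(\gamma_{-j}A)^*\hat v=v,\qquad(\iota\,\gamma_{-j}A\,\iota)^*\check v=v.
\]
By \eqref{eigen}, the monodromy-invariant lines in $(\gamma_{-j}A)^*E$ are given by $\lambda^m=g_x^bh_x^m$ and $\lambda^j=g_x^ih_x^j$. These equations say that $A(g_x,h_x/\lambda)=(1,1)$, that is, $g_x=1$ and $\lambda=h_x$. So the monodromy-invariant part of $E$ is $T_{IX}$, with $s$ acting as $h$. Similarly, that of $R$ is a trivial line with trivial action of $s$. Since $\gamma_{-j}$ has degree $m$,
\begin{equation}\label{pair}
(\hat u,\check v)_m=\frac1m\,(u,v).
\end{equation}

{\bf G.} Let $(C,\varphi,\sigma)\in\cS_a$, where $a=b/m$. On the coarse component containing $p_0$, the automorphism $\sigma$ is a rotation of order $m$. If $\sigma^m$ is trivial on one side of a smoothable node, then it is trivial on the tangent line of the coarse curve on the other side. Having finite order, it is then trivial on that component too. So $\sigma^m$ is trivial on the coarse curve. Automorphisms of a twisted curve over its coarse curve act faithfully on the smoothing lines \cite[Section 7.1]{ACV}. Since all nodes are smoothable, $\sigma^m$ is trivial on $C$.

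Let $a=0$. Then $\sigma$ is just a 2-automorphism of $\varphi$, that is, a lift of $\varphi$ to $X_1$. So $\cS_0=\bigsqcup[(X_1)_{0,1+n,d}/S_n]$, with its usual obstruction theory, and with the evaluation maps $\ev_0$. The class $\Td T^{\log}$ is \eqref{levelm} for $m=1$. Formula \eqref{stem} says that $\f_1^{(0)}$ is the point of $\cL_1$ with the input $y_1^{(0)}$. This proves (i). Likewise, $\f_m^{(0)}$ is the point of $\cL_1$ with the input $y_m^{(0)}$.

Let $m\ge2$. The second fixed point on the component containing $p_0$ is either smooth or a node. In the latter case $\sigma$ rotates the next component by the same angle. Continuing, we obtain a chain of components which leads from $p_0$ to a smooth fixed point $p_\infty$, where $\sigma$ acts on $L$ by $\e(a)$. All points other than $p_0$, $p_\infty$ and the nodes of the chain have orbits of length $m$.

If $p_\infty$ is not marked, then it is untwisted, and we mark it. Marking or unmarking it does not affect stability: a contracted component of the chain is stable, in either case, exactly when it carries an orbit of $m\ge2$ special points. Marking adds the tangent line at $p_\infty$ to $T^{\log}$. Since $\sigma$ acts non-trivially on this line, the virtual class is unchanged. The change in $\Td T^{\log}$ is compensated by the factor $1-\Ch L$, that is, by the input $(1-q)\1$. Thus we may assume in \eqref{stem} that $p_\infty$ is always marked and carries the input $[\f_1^{(a)}]_+$.

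The quotient $\widehat C=[C/\ZZ_m]$ is a twisted curve; its nodes are balanced because the nodes of $C$ are smoothable. The torsor $C\to\widehat C$, the map $\varphi$ and the automorphism $s=\sigma$ define a map $\widehat\varphi\colon\widehat C\to X_m$. Conversely, a map to $X_m$ gives back such data. The map $\widehat\varphi$ is representable and stable if and only if $\varphi$ is. We have $R\pi_*\varphi^*T_X=R\pi_*\widehat\varphi^*E$, and the sheaf $\omega$ of $C$ is the pull-back of that of $\widehat C$. So $\Td T^{\log}$ is the class \eqref{levelm}. The invariant part of $R\pi_*\varphi^*T_X$ is $R\pi_*\widehat\varphi^*T_{X_m}$, and the stack of twisted curves with a torsor is \'etale over $\fM$. So the virtual classes agree. The degree of $\varphi$ is $m$ times the degree of $\widehat\varphi$.

It remains to compare the marked points. At an orbit of length $m$, the evaluation map of $\widehat\varphi$ is $\gamma_0\circ\ev_0$, and the classes $\psi$ agree. At $p_0$ and $p_\infty$, the class $\psi$ of $\widehat C$ is $m$ times that of $C$.

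Let $\tilde\sigma$ be the lift at $p_\infty$ used in $\ev_a=(g,h)$. Then $\rho$ and $\tilde\sigma$ act on the tangent line of the chart by $\e(1/N)$ and $\e(-b/mN)$. Hence $\rho^b\tilde\sigma^m$ is the identity of the chart, which shows that $s^m=g^bh^m$. Since $im-jb=1$, the element $\rho^i\tilde\sigma^j$ acts by $\e(1/mN)$, so it is the distinguished generator of the stabilizer in $\widehat C$. Trivialize the torsor over the chart by $(w,n)\mapsto\sigma^n(w)$. The generator shifts $n$ by $-j$. Its product with $s^j$ preserves $n$ and acts on $\varphi(p_\infty)$ by $g^ih^j$. So the monodromy of $\widehat\varphi$ is $g^ih^js^{-j}$, and its evaluation map at $p_\infty$ is
\[
\gamma_{-j}\circ A\circ\ev_a .
\]
At $p_0$ the same computation applies with $(b,j)$ replaced by $(-b,-j)$. It gives $\iota\,\gamma_{-j}A\,\iota\circ\ev_{-a}$.

The residues of $j$ and $b$ modulo $m$ determine each other. So the stems with marked $p_\infty$ are exactly the stable maps to $X_m$ with the charges $(j,-j,0,\dots,0)$, where the points of charge $0$ are unordered. Formula \eqref{stem} becomes
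\[
([\f_1^{(a)}]_-,\beta)=m\sum_{n,d}\frac{Q^{md}}{n!}
\Big\lan\frac{\check\beta}{-z-\psi},\ \big[\hat\f_1^{(a)}\big]_+,\ \Psi^my_m^{(0)},\dots,\Psi^my_m^{(0)}\Big\ran^{{\rm level}\ m}_{0,n+2,d}.
\]
By \eqref{pair}, the left side is $m\,([\hat\f_1^{(a)}]_-,\check\beta)_m$. Comparing with \eqref{tangent}, we see that $\hat\f_1^{(a)}$ is a tangent vector of charge $-j$ to $\cL_m$ at the input $\Psi^my_m^{(0)}$. Since $\f_1^{(a)}=A^*\gamma_{-j}^*\hat\f_1^{(a)}$, Lemma \ref{L4} gives (ii).

\medskip
{\bf H.} Conversely, suppose that $\f$ passes (i), and passes (ii) for one matrix for each $0<b/m<1$. By (i), $\f_r\equiv(1-q)\1$ modulo $\Lambda_1$. Let $\f'\in\cL_X$ be the point with $[\f'_r]_+=[\f_r]_+$ for all $r$. We have shown that $\f'$ passes the same tests. Assume that $\f_r\equiv\f'_r$ modulo $\Lambda_n$ for all $r$, as is the case for $n=1$. We show that the same holds modulo $\Lambda_{n+1}$.

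Every term of the sum in \eqref{cone} has $d\ne0$ or at least two inputs. So two points of $\cL^{tw}$ which agree modulo $\Lambda_n$ have principal parts which agree modulo $\Lambda_{n+1}$. By (i), the expansion $(\f_r-\f'_r)^{(0)}$ has no pole modulo $\Lambda_{n+1}$.

Let $0<b/m<1$, and put $v=\Delta_A^{-1}(A^*)^{-1}\f_r^{(b/m)}$. Test (ii) says that $[v]_-=\Phi[v]_+$, where $\Phi$ is the linear map whose graph is $\Lambda\Psi^m(T_{\f_{rm}^{(0)}}\fake)$. It vanishes modulo $\Lambda_1$. Define $v'$ and $\Phi'$ in the same way from $\f'$. Since $\Psi^m\Lambda_n\subset\Lambda_{n+1}$, we have $\Phi\equiv\Phi'$ modulo $\Lambda_{n+1}$. Hence $[v]_-\equiv[v']_-$, and so $(\f_r-\f'_r)^{(b/m)}$ has no pole modulo $\Lambda_{n+1}$.

Thus, modulo $\Lambda_{n+1}$, the difference $\f_r-\f'_r$ is an element of $\K_-$ with no poles at roots of unity. It therefore vanishes. By induction $\f=\f'$, and Theorem \ref{T1} is proved.\qed

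\end{document}
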